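\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\PP{\mathbb{P}}

\title{Incidences and tilings without cross-ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 51A20, Secondary 05E14}
\keywords{Incidence theorem, tiled surface, master theorem.}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the master theorem of Fomin and
Pylyavskyy, in every dimension and over every field. One explicit vector
replaces the mixed cross-ratio and the proposition that relates it to
coherence. The concluding count over the edges of the tiling is the known one.
\end{abstract}

\maketitle

\section{Introduction}

An incidence theorem says that certain incidences among points and
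hyperplanes force one more. Fomin and Pylyavskyy~\cite{FP} found that the
theorems of Desargues, Pappus, M\"obius and many others follow a common
pattern. The hypotheses and the conclusion are drawn as quadrilateral tiles,
and these tiles fit together into a closed oriented surface. Their
\emph{master theorem} \cite[Theorem~2.6]{FP}, restated below as
Theorem~\ref{th:master}, says that every such picture is a proof: the
condition attached to any one tile follows from the conditions attached to
the others.

The proof in~\cite{FP} has a local step and a global step. The local step
introduces the mixed cross-ratio of a tile and shows, one implication at a
time, that the tile's condition holds exactly when this invariant is~$1$
\cite[Definition~2.4, Proposition~2.5]{FP}. The global step multiplies the
invariants of all tiles. Jiang, Liu and Liu \cite[Section~2.1]{JLL} follow the
same route, and Izosimov~\cite{Iz} recasts it in terms of connections on
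surface graphs. Cancellation over a surface appears earlier in the work of
Richter-Gebert~\cite{RG} on triangulations (see also~\cite{PS}) and of
Glynn~\cite{Gl} on embedded graphs.

Closest to this note is the argument of K\"uhne and Larson
\cite[Section~3]{KL}, who multiply equations without denominators. They work
in the plane, but over commutative rings. Their local step uses four lemmas
and a proposition on cross products, and treats tiles with two equal lines
separately.

Here the local step shrinks to one observation. We write down the point where
a line meets one hyperplane, and substitute it into the equation of another.
This settles both implications at once, in any dimension, with the degenerate
tiles included. No invariant has to be defined, and no lemma is needed.

The gain is modest, since the original proof is already short, and it does
not amount to a proof by a different principle. The global step is that
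of~\cite{FP}, in essentially the form used in~\cite{KL}. The formula for the
intersection point is classical; its planar case occurs in
\cite[proof of Lemma~3.3]{KL}, where it serves to check nondegeneracy. What is
offered here is the economy of resting the whole local step on that formula.

Section~\ref{sec:master} contains the complete proof.
Section~\ref{sec:example} is only an illustration.

\section{The master theorem}
\label{sec:master}

Let $\PP$ be the projective space of a vector space of finite dimension at
least~$3$ over a field. (In~\cite{FP} the field is $\mathbb R$ or
$\mathbb C$.) We write $(AB)$ for the line joining distinct points $A$
and~$B$.

\begin{definition}[{\cite[Definition~2.1]{FP}}]
\label{def:coherent}
A \emph{tile} is an oriented quadrilateral whose corners carry, in clockwise
order, a point~$A$, a hyperplane~$\ell$, a point~$B$ and a hyperplane~$m$
of~$\PP$:
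\[
\begin{array}{ccc}
A & \text{---} & \ell\\
| & & |\\
m & \text{---} & B
\end{array}
\]
It is \emph{coherent} if $A,B\notin\ell\cup m$ and, in addition, $A=B$, or
$\ell=m$, or the line $(AB)$ meets $\ell\cap m$.
\end{definition}

\begin{theorem}[Fomin--Pylyavskyy]
\label{th:master}
Let a closed oriented surface be tiled by quadrilaterals, with vertices
colored so that each edge has a black end and a white end. Label the black
vertices by points of~$\PP$ and the white vertices by hyperplanes, with
$A\notin h$ whenever an edge joins $A$ to~$h$. Then the coherence of all tiles
except one implies the coherence of that one.
\end{theorem}

\begin{proof}
Represent each point by a nonzero vector and each hyperplane by a defining
linear form, keeping the same letters. Direct each edge from black to white,
and write on the edge $A\to h$ the nonzero number~$h(A)$.

For a tile $A,\ell,B,m$, put
\[
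X=\ell(B)\,A-\ell(A)\,B .
\]
If $A$ and $B$ are the same point, then $X=0$. Otherwise $X$ is the unique
point of $(AB)\cap\ell$, because $X\neq0$, $\ell(X)=0$ and $A\notin\ell$.
Either way, the tile is coherent exactly when $m(X)=0$, that is, when
\begin{equation}
\label{eq:tile}
\ell(B)\,m(A)=\ell(A)\,m(B).
\end{equation}

The tile lies to the left of the edges $B\to\ell$ and $A\to m$, whose numbers
form the left side of~\eqref{eq:tile}. It lies to the right of the other two
edges, whose numbers form the right side. Every edge has one tile on its left
and one on its right. So the product of the left sides of~\eqref{eq:tile} over
all tiles equals the product of the right sides: each is the product of all
the edge numbers. Cancelling the equal nonzero factors supplied by the tiles
known to be coherent leaves~\eqref{eq:tile} for the last tile.
\end{proof}

\begin{remark}
No genericity is assumed. The case $\ell=m$ needs no separate treatment, since
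then $m(X)=0$ automatically. Labels may repeat, the surface may be
disconnected, and the tiles on the two sides of an edge may coincide. Taking
$\dim\PP=2$ gives \cite[Theorem~1.1]{FP}.
\end{remark}

\begin{remark}
There is a reason why the global step survives. Suppose that no two edges have
the same pair of ends, and write arbitrary nonzero numbers on the edges. Label
the black vertices by distinct basis vectors of a large enough space. Label
each white vertex by the linear form that takes the prescribed values on its
neighbors and vanishes on the other basis vectors. (This is dual to Glynn's
setting, as described in \cite[Section~6]{FP}.) Every choice of nonzero edge
numbers therefore comes from a configuration. For such a tiling,
Theorem~\ref{th:master} in all dimensions is thus equivalent to the numerical
statement that one of the equations~\eqref{eq:tile} follows from the others.
Any proof of the theorem proves this statement as well.
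\end{remark}

\section{The Desargues theorem}
\label{sec:example}

To see the count at work, take the cube tiling of \cite[Section~3]{FP}. Let
$A_1B_1C_1$ and $A_2B_2C_2$ be generic plane triangles in perspective from a
point~$O$. Set $a_i=(B_iC_i)$, $b=(B_1B_2)$, $c=(C_1C_2)$, and
\[
B=(A_1C_1)\cap(A_2C_2),\qquad C=(A_1B_1)\cap(A_2B_2).
\]
The six tiles, their equations and their meanings are as follows.
\[
\begin{array}{l@{\qquad}r@{\;=\;}l@{\qquad}l}
C,a_1,A_1,b   & a_1(A_1)\,b(C) & a_1(C)\,b(A_1) & B_1\in(A_1C)\\[2pt]
A_2,a_2,C,b   & a_2(C)\,b(A_2) & a_2(A_2)\,b(C) & B_2\in(A_2C)\\[2pt]
A_1,a_1,B,c   & a_1(B)\,c(A_1) & a_1(A_1)\,c(B) & C_1\in(A_1B)\\[2pt]
A_2,c,B,a_2   & c(B)\,a_2(A_2) & c(A_2)\,a_2(B) & C_2\in(A_2B)\\[2pt]
A_2,b,A_1,c   & b(A_1)\,c(A_2) & b(A_2)\,c(A_1) & O\in(A_1A_2)\\[2pt]
B,a_1,C,a_2   & a_1(C)\,a_2(B) & a_1(B)\,a_2(C) & a_1\cap a_2\in(BC)
\end{array}
\]
Each of the twelve edge numbers occurs once on the left and once on the right.
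The first five rows hold by construction, so the sixth holds too. It is the
conclusion of Desargues' theorem.

\begin{thebibliography}{9}

\bibitem{FP}
S.~Fomin and P.~Pylyavskyy,
Incidences and tilings, arXiv:2305.07728.

\bibitem{Gl}
D.~G.~Glynn,
A rabbit hole between topology and geometry,
\emph{ISRN Geometry} (2013).

\bibitem{Iz}
A.~Izosimov,
Surface topology and incidence theorems over division rings,
arXiv:2603.00288.

\bibitem{JLL}
Y.~Jiang, P.~Liu, and Z.~Liu,
Incidence geometry with polarity and tiled surfaces,
arXiv:2611.16862.

\bibitem{KL}
L.~K\"uhne and M.~Larson,
Absolute incidence theorems and tilings, arXiv:2512.14316.

\bibitem{PS}
P.~Pylyavskyy and M.~Skopenkov,
Incidences, tilings, and fields, arXiv:2505.02229.

\bibitem{RG}
J.~Richter-Gebert,
Meditations on Ceva's theorem,
in \emph{The Coxeter Legacy}, Amer.\ Math.\ Soc., 2006, 227--254.

\end{thebibliography}

\end{document}
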